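\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\newcommand{\bs}{\boldsymbol}
\newcommand{\opnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\begin{document}
\begin{center}
{\Large\bf
A short construction of small amplitude solitary waves \\[0.5ex]
for the Isobe--Kakinuma model
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Colin and Iguchi proved that the Isobe--Kakinuma model for water waves over a flat bottom
has a family of small solitary waves close to the Korteweg--de Vries soliton.
We give a short and self-contained proof of their theorem.
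It consists of a change of unknowns that makes the linear problem triangular, followed by
a single contraction argument in a space of functions holomorphic in a strip.
The proof also shows that the waves are analytic.
\end{abstract}

\section{Introduction}
\label{section:intro}
The Isobe--Kakinuma model describes gravity waves on a layer of water.
We are concerned with its two-dimensional version over the flat bottom $z=-1$.
Following M. Isobe \cite{Isobe1994} and T. Kakinuma \cite{Kakinuma2001}, one fixes integers $N\geq1$ and
$0=p_0<p_1<\cdots<p_N$, restricts the velocity potential in the Lagrangian of J. C. Luke \cite{Luke1967}
to functions of the form $\sum_{i=0}^N(z+1)^{p_i}\phi_i(x,t)$, and takes the Euler--Lagrange equations.
For its justification as a shallow water approximation, see T. Iguchi \cite{Iguchi2018}.
In nondimensional variables, a wave that depends only on $x+ct$ is governed by
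\begin{equation}\label{intro:IK}
\left\{
 \begin{array}{l}
  \displaystyle
  cH^{p_i} \eta' + \sum_{j=0}^N \biggl\{ \biggl(
   \frac{H^{p_i+p_j+1}}{p_i+p_j+1} \phi_j' \biggr)'
   - \delta^{-2}\frac{p_ip_j}{p_i+p_j-1} H^{p_i+p_j-1} \phi_j \biggr\} = 0 \\
  \makebox[21em]{}\mbox{for}\quad i=0,1,\ldots,N, \\[1ex]
  \displaystyle
  c\sum_{j=0}^N H^{p_j} \phi_j' + \eta
   + \frac12 \biggl( \sum_{j=0}^N H^{p_j} \phi_j' \biggr)^2
   + \frac12\delta^{-2}\biggl( \sum_{j=0}^N p_j H^{p_j-1} \phi_j \biggr)^2 = 0.
 \end{array}
\right.
\end{equation}
Here $\eta$ is the surface elevation, $H=1+\eta$ is the depth, $\delta>0$ is the ratio of the mean depth
to the typical wavelength, and $\frac00$ is read as $0$.

To state the theorem, we put
\[
\|u\|_k = \sum_{j=0}^k \sup_{x\in\mathbf{R}}{\rm e}^{|x|}|u^{(j)}(x)| \qquad (k=0,1,2,\ldots),
\]
and write $B_e^\infty$ and $B_o^\infty$ for the spaces of smooth even and odd functions, respectively,
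for which all these norms are finite. With indices running over $1\leq i,j\leq N$, let
\begin{gather*}
A_0=\biggl(\frac{1}{p_i+p_j+1}\biggr), \quad
A_1=\biggl(\frac{p_ip_j}{p_i+p_j-1}\biggr), \quad
\bs{a}=\biggl(\frac{1}{p_j+1}\biggr), \quad
\bs{b}=\biggl(\frac{p_j}{p_j+1}\biggr), \\
M=A_0-\bs{a}\otimes\bs{a}, \qquad
\bs{\gamma}=(\gamma_1,\ldots,\gamma_N)^{\rm T}=A_1^{-1}\bs{b}, \qquad
\gamma=\bs{b}\cdot\bs{\gamma}.
\end{gather*}
Lemma \ref{as:lem1} below shows that $\bs{\gamma}$ is well defined and that $\gamma>0$.
The following is the main theorem of M. Colin and T. Iguchi \cite[Theorem 1.1]{ColinIguchi2019},
with their constants $C_k$ sharpened to $Ck!$.

\begin{theorem}\label{intro:theorem}
There are positive constants $\delta_0$ and $C$, depending only on $p_1,\ldots,p_N$, with the following property.
For each $\delta\in(0,\delta_0]$, the system \eqref{intro:IK} with $c=1+2\gamma\delta^2$ has a solution
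$(\eta,\phi_0,\ldots,\phi_N)$ such that $\eta,\phi_0'\in B_e^\infty$, $\phi_1,\ldots,\phi_N\in B_o^\infty$, and
\[
\begin{cases}
 \|\eta - 4\gamma\delta^2\sech^2x\|_k
  + \|(\phi_0 + 4\gamma\delta^2\tanh x)'\|_k \leq Ck!\,\delta^4, \\
 \|\phi_j + 8\gamma\gamma_j\delta^4\sech^2x\tanh x\|_k \leq Ck!\,\delta^6
  \quad\mbox{for}\quad j=1,\ldots,N
\end{cases}
\]
for all $k=0,1,2,\ldots$. The solution extends holomorphically to the strip $|{\rm Im}\,x|<1$.
\end{theorem}

\begin{remark}\label{intro:remark}
In \cite[Theorem 1.1]{ColinIguchi2019} the leading term of $\phi_j$ is printed as
$4\gamma\gamma_j\delta^4\sech^2x\tanh x$, for constants determined by $p_1,\ldots,p_N$.
That statement follows from the one above on renaming $-2\gamma_j$ as $\gamma_j$.
For $\bs{\gamma}=A_1^{-1}\bs{b}$, the value given in \cite[Remark 1.2]{ColinIguchi2019}, the printed factor
$4$ is a misprint for $-8$. Indeed, the terms of order $\delta^2$ in \eqref{intro:IK} force the leading term
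to be $\delta^4\gamma_j(4\gamma\sech^2x)'$, which is also the one used in \cite[(4.2)]{ColinIguchi2019}.
\end{remark}

Let us recall the related literature.
The construction of solitary water waves by perturbing the Korteweg--de Vries soliton goes back to
K. O. Friedrichs and D. H. Hyers \cite{FriedrichsHyers1954}.
Other proofs were given by J. T. Beale \cite{Beale1977}, by A. Mielke \cite{Mielke1988}, and by
R. L. Pego and S.-M. Sun \cite{PegoSun2016}.
G. Friesecke and R. L. Pego \cite{FrieseckePego1999} for lattices, and A. Stefanov and J. D. Wright
\cite{StefanovWright2020} for scalar equations of Whitham type, reduced the problem to an implicit function theorem.
For the system \eqref{intro:IK}, the only earlier proof known to us is that of \cite{ColinIguchi2019}.
It computes the equations for the remainders explicitly, enlarges the linearized system by an auxiliary unknown,
and inverts a matrix symbol by residues. It then runs two nested iterations, one for the linear and one for
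the nonlinear problem, with tame estimates for the derivatives of every order.

Three observations allow us to dispense with these steps.
First, once $\phi_0$ is eliminated, the equations are polynomial and their principal part can be read off,
so that the remainders never have to be computed.
Second, after a term of order $\delta^2$ is moved to the left-hand side, the linear system becomes exactly
triangular and can be solved by substitution.
Third, one norm on a complex strip controls all the norms $\|\cdot\|_k$.
A single contraction argument in a Banach space then suffices.

We borrow the following ideas.
The scaling, the approximate solution, and the positivity argument in Lemma \ref{as:lem1} are from
\cite{ColinIguchi2019}, which also uses norms weighted by powers of $\delta$.
The Fredholm argument on even functions in Lemma \ref{gf:lem2} is the one of
\cite{FrieseckePego1999, StefanovWright2020}.
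Separating one slow mode from the fast ones is customary in spatial dynamics \cite{Mielke1988}.
Spaces of decaying holomorphic functions on a strip are a known tool for homoclinic orbits;
see E. Lombardi \cite{Lombardi2000}, and also J. L. Bona and Y. A. Li \cite{BonaLi1997} for the analyticity
of solitary waves. No result of these works is assumed below.

The paper is organized as follows.
Section \ref{section:as} puts \eqref{intro:IK} into polynomial form and identifies the approximate solution.
Section \ref{section:red} derives the equations for the remainder and triangularizes their linear part.
Section \ref{section:gf} solves the two resulting linear problems, and
Section \ref{section:ET} completes the proof of Theorem \ref{intro:theorem}.
Throughout, $0<\delta\leq1$, and $C$ denotes constants depending only on $p_1,\ldots,p_N$.

\section{Approximate solutions}
\label{section:as}

\begin{lemma}\label{as:lem1}
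The symmetric matrices $A_1$ and $M$ are positive definite. In particular, $\gamma>0$.
\end{lemma}

\begin{proof}[{\bf Proof}.]
For $\bs{w}\in\mathbf{R}^N\setminus\{\bs{0}\}$, the polynomial $q(s)=\sum_{j=1}^Nw_js^{p_j}$ is not constant. Hence
\[
\bs{w}\cdot A_1\bs{w}=\int_0^1q'(s)^2\,{\rm d}s>0, \qquad
\bs{w}\cdot M\bs{w}=\int_0^1q(s)^2\,{\rm d}s-\biggl(\int_0^1q(s)\,{\rm d}s\biggr)^2>0. \qedhere
\]
\end{proof}

We write $\bs{\phi}=(\phi_1,\ldots,\phi_N)^{\rm T}$, $\bs{p}=(p_1,\ldots,p_N)^{\rm T}$, and
$D={\rm diag}(H^{p_1},\ldots,H^{p_N})$, and look for a solution in the form
\begin{equation}\label{as:scaling}
c=1+2\gamma\delta^2, \qquad \eta=\delta^2\zeta, \qquad \bs{\phi}=\delta^4\bs{\psi}, \qquad
\phi_0'=-cH^{-1}\eta-\bs{a}\cdot D\bs{\phi}'.
\end{equation}

\begin{lemma}\label{as:lem2}
Assume \eqref{as:scaling} and $H>0$. Then \eqref{intro:IK} is equivalent to
\begin{equation}\label{as:IK}
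\begin{cases}
 cH^{-1}D\bs{b}\,\zeta' + \delta^2(HDMD\bs{\psi}')' - H^{-1}DA_1D\bs{\psi} = \bs{0}, \\[1ex]
 cH^2\bs{b}\cdot D\bs{\psi}' + H\zeta(\zeta-4\gamma-4\gamma^2\delta^2) \\
 \qquad + \frac12(c\zeta-\delta^2H\bs{b}\cdot D\bs{\psi}')^2 + \frac12\delta^2(\bs{p}\cdot D\bs{\psi})^2 = 0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof}.]
The last relation in \eqref{as:scaling} says that $c\eta+\sum_{j=0}^N\frac{1}{p_j+1}H^{p_j+1}\phi_j'=0$,
and the derivative of this identity is the equation with $i=0$ in \eqref{intro:IK}.
Since $H^{p_i}\eta'=(a_iH^{p_i+1})'$, the equations with $i=1,\ldots,N$ read
\[
\bigl\{HD\bigl((c+\phi_0')\bs{a}+A_0D\bs{\phi}'\bigr)\bigr\}' - \delta^{-2}H^{-1}DA_1D\bs{\phi}=\bs{0}.
\]
As $c+\phi_0'=cH^{-1}-\bs{a}\cdot D\bs{\phi}'$, the expression in braces equals $cD\bs{a}+HDMD\bs{\phi}'$.
Using $(D\bs{a})'=H^{-1}D\bs{b}\,\eta'$ and dividing by $\delta^2$, we get the first equation in \eqref{as:IK}.

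Next, $b_j=1-a_j$ gives $u:=\sum_{j=0}^NH^{p_j}\phi_j'=-cH^{-1}\eta+\bs{b}\cdot D\bs{\phi}'$.
Thus the last equation in \eqref{intro:IK} is
\[
c\,\bs{b}\cdot D\bs{\phi}' + H^{-1}\eta(H-c^2) + \tfrac12u^2
 + \tfrac12\delta^{-2}H^{-2}(\bs{p}\cdot D\bs{\phi})^2=0.
\]
Since $H-c^2=\delta^2(\zeta-4\gamma-4\gamma^2\delta^2)$, multiplication by $\delta^{-4}H^2$ gives
the second equation in \eqref{as:IK}.
\end{proof}

Because $p_1,\ldots,p_N\geq1$, the entries of $H^{-1}D$ are polynomials in $H=1+\delta^2\zeta$.
The left-hand sides of \eqref{as:IK} are therefore polynomials in
$\delta^2,\zeta,\zeta',\bs{\psi},\bs{\psi}'$, and $\delta^2\bs{\psi}''$, where we treat
$\delta^2\bs{\psi}''$ as a variable of its own.
Their terms of degree zero in the first variable $\delta^2$ are found by putting $c=H=1$ and $D={\rm Id}$.
Hence \eqref{as:IK} has the form
\begin{equation}\label{as:IK2}
\begin{cases}
 \bs{b}\zeta' + \delta^2M\bs{\psi}'' - A_1\bs{\psi}
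  = \delta^2\bs{P}(\delta^2;\zeta,\zeta',\bs{\psi},\bs{\psi}',\delta^2\bs{\psi}''), \\[0.5ex]
 \bs{b}\cdot\bs{\psi}' - 4\gamma\zeta + \frac32\zeta^2
  = \delta^2Q(\delta^2;\zeta,\bs{\psi},\bs{\psi}'),
\end{cases}
\end{equation}
where $\bs{P}$ and $Q$ are real polynomials determined by $p_1,\ldots,p_N$, which vanish when all the arguments
after the semicolon do.
If $\zeta$ is even and $\bs{\psi}$ is odd, then the first left-hand side is odd and the second is even,
both in \eqref{as:IK} and in \eqref{as:IK2}. So $\bs{P}$ is then an odd and $Q$ an even function of $x$.
Nothing more about $\bs{P}$ and $Q$ will be needed.

At $\delta=0$, the system \eqref{as:IK2} reduces to $\bs{\psi}=\bs{\gamma}\zeta'$ and the stationary
Korteweg--de Vries equation
\begin{equation}\label{as:KdV}
\gamma\zeta''-4\gamma\zeta+\tfrac32\zeta^2=0.
\end{equation}
Since $(\sech^2x)''=4\sech^2x-6\sech^4x$, a solution is given by
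\begin{equation}\label{as:soliton}
\zeta_{(0)}=4\gamma\sech^2x, \qquad
\bs{\psi}_{(0)}=\bs{\gamma}\zeta_{(0)}'=-8\gamma\bs{\gamma}\sech^2x\tanh x.
\end{equation}

\section{Reduction of the problem}
\label{section:red}
We put $\zeta=\zeta_{(0)}+\xi$, $\bs{\psi}=\bs{\psi}_{(0)}+\bs{\chi}$, and $U=(\xi,\bs{\chi})$, and introduce
\[
W=4-3\gamma^{-1}\zeta_{(0)}=4-12\sech^2x, \qquad \bs{\mu}=\gamma^{-1}M\bs{\gamma}.
\]
Subtracting $\delta^2\gamma W\bs{\mu}\cdot\bs{\chi}'$ from both sides of the second equation,
we can write \eqref{as:IK2} as
\begin{equation}\label{red:le}
\begin{cases}
 \bs{b}\xi' + \delta^2M\bs{\chi}'' - A_1\bs{\chi} = \bs{F}, \\[0.5ex]
 \bs{b}\cdot\bs{\chi}' - \gamma W(\xi+\delta^2\bs{\mu}\cdot\bs{\chi}') = f,
\end{cases}
\end{equation}
with the right-hand sides
\begin{equation}\label{red:rhs}
\bs{F}(U)=\delta^2\bigl(\bs{P}-M\bs{\psi}_{(0)}''\bigr), \qquad
f(U)=\delta^2\bigl(Q-\gamma W\bs{\mu}\cdot\bs{\chi}'\bigr)-\tfrac32\xi^2.
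\end{equation}

The purpose of the extra term is to make the linear system \eqref{red:le} triangular.
By Lemma \ref{as:lem1}, we can diagonalize the quadratic forms of $A_1$ and $M$ simultaneously on the
hyperplane $\bs{b}^\perp\subset\mathbf{R}^N$.
This gives a basis $\bs{e}_2,\ldots,\bs{e}_N$ of $\bs{b}^\perp$ and numbers $\lambda_2,\ldots,\lambda_N>0$ such that
\[
\bs{e}_j\cdot A_1\bs{e}_j=1, \qquad \bs{e}_j\cdot M\bs{e}_j=\lambda_j^2, \qquad
\bs{e}_i\cdot A_1\bs{e}_j=\bs{e}_i\cdot M\bs{e}_j=0 \quad (i\ne j).
\]
For $N=1$ this family is empty.
As $\bs{b}\cdot\bs{\gamma}=\gamma\ne0$, the vectors $\bs{\gamma},\bs{e}_2,\ldots,\bs{e}_N$ form a basis of $\mathbf{R}^N$.

\begin{lemma}\label{red:lem}
Under the substitution
\begin{equation}\label{red:sub}
\bs{\chi}=\sigma\bs{\gamma}+\sum_{j=2}^Ny_j\bs{e}_j, \qquad \xi=v-\delta^2\bs{\mu}\cdot\bs{\chi}',
\end{equation}
the system \eqref{red:le} is equivalent to
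\begin{gather}
v'-\sigma=\gamma^{-1}\bs{\gamma}\cdot\bs{F}, \qquad \sigma'-Wv=\gamma^{-1}f, \label{red:slow} \\
y_j-(\delta\lambda_j)^2y_j''=\delta^2(\bs{e}_j\cdot M\bs{\gamma})\sigma''-\bs{e}_j\cdot\bs{F}
 \quad\mbox{for}\quad j=2,\ldots,N. \label{red:fast}
\end{gather}
\end{lemma}

\begin{proof}[{\bf Proof}.]
We have $\bs{\gamma}\cdot A_1\bs{\chi}=\bs{b}\cdot\bs{\chi}=\gamma\sigma$ and
$\bs{\gamma}\cdot(\bs{b}\xi'+\delta^2M\bs{\chi}'')=\gamma v'$.
Hence \eqref{red:slow} consists of the scalar product of the first equation in \eqref{red:le} with $\bs{\gamma}$,
and of the second equation in \eqref{red:le}.
Since $\bs{e}_j\cdot A_1\bs{\gamma}=\bs{e}_j\cdot\bs{b}=0$, the scalar product of the first equation with
$\bs{e}_j$ is \eqref{red:fast}.
\end{proof}

\section{Green's functions}
\label{section:gf}
Let $\Omega=\{x\in\mathbf{C} \,|\, |{\rm Im}\,x|<1\}$.
For $l=0,1,2$, let $X^l$ be the real Banach space of holomorphic functions on $\Omega$, real on $\mathbf{R}$,
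with finite norm $|u|_l$, where
\begin{gather*}
|u|_0=\sup_{x\in\Omega}{\rm e}^{|{\rm Re}\,x|}|u(x)|, \\
|u|_1=|u|_0+\delta|u'|_0, \qquad
|u|_2=|u|_0+\delta|u'|_0+\delta^2|u''|_0.
\end{gather*}
The even and odd subspaces are denoted by $X_e^l$ and $X_o^l$.
For vector valued functions we use the same symbols and sum the norms of the components.
Clearly,
\begin{equation}\label{gf:algebra}
|uw|_l\leq|u|_l|w|_l \qquad\mbox{for}\quad l=0,1.
\end{equation}
The zeros of $\cosh x$ satisfy $|{\rm Im}\,x|\geq\frac{\pi}{2}>1$, so that $\sech^2x$ and each of its derivatives
is $O({\rm e}^{-2|{\rm Re}\,x|})$ on $\Omega$ and belongs to $X^0$.
Cauchy's estimate on the unit disc centered at $x\in\mathbf{R}$ gives
$|u^{(j)}(x)|\leq j!\,{\rm e}^{1-|x|}|u|_0$, and therefore
\begin{equation}\label{gf:Cauchy}
\|u\|_k\leq 2{\rm e}\,k!\,|u|_0 \qquad\mbox{for}\quad k=0,1,2,\ldots.
\end{equation}

The only Green's function we need is that of $1-\lambda^2\frac{{\rm d}^2}{{\rm d}x^2}$. We put
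\[
(R_\lambda g)(x)=\frac12\int_{\mathbf{R}}{\rm e}^{-|s|}g(x+\lambda s)\,{\rm d}s.
\]

\begin{lemma}\label{gf:lem1}
Let $0<\lambda\leq\frac12$ and $g\in X^0$. Then $u=R_\lambda g$ belongs to $X^2$ and satisfies
\[
u-\lambda^2u''=g, \qquad |u|_0+\lambda|u'|_0+\lambda^2|u''|_0\leq7|g|_0.
\]
If $g$ is even or odd, then $u$ has the same parity.
\end{lemma}

\begin{proof}[{\bf Proof}.]
The function $u$ is holomorphic on $\Omega$ and real on $\mathbf{R}$, and the assertion on parity is clear.
By Cauchy's estimate, $g'$ and $g''$ are bounded on every smaller strip.
Differentiating under the integral sign and integrating by parts, we obtain
\[
\lambda u'(x)=\frac12\int_{\mathbf{R}}({\rm sgn}\,s)\,{\rm e}^{-|s|}g(x+\lambda s)\,{\rm d}s, \qquad
\lambda^2u''=u-g.
\]
Since $|g(\cdot+\lambda s)|_0\leq{\rm e}^{|s|/2}|g|_0$, both $|u|_0$ and $\lambda|u'|_0$ are at most $2|g|_0$,
and then $\lambda^2|u''|_0\leq3|g|_0$.
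\end{proof}

This lemma solves \eqref{red:fast}. The next one solves \eqref{red:slow}.

\begin{lemma}\label{gf:lem2}
For $g_1\in X_o^0$ and $g_2\in X_e^0$, there are $v\in X_e^0$ and $\sigma\in X_o^0$, depending linearly on
$(g_1,g_2)$, such that
\[
v'-\sigma=g_1, \qquad \sigma'-Wv=g_2, \qquad
|v|_0+|v'|_0+|\sigma|_0+|\sigma'|_0\leq C(|g_1|_0+|g_2|_0).
\]
\end{lemma}

\begin{proof}[{\bf Proof}.]
Put $R=R_{1/2}$, $L=W-\frac{{\rm d}^2}{{\rm d}x^2}$, and $Kg=3(\sech^2x)Rg$.
Lemma \ref{gf:lem1} gives $LRg=4({\rm Id}-K)g$.
We first show that ${\rm Id}-K$ is invertible on $X_e^0$.

The operator $K$ is compact. Indeed, if $(g_n)$ is bounded in $X_e^0$, then the functions $Rg_n$ are
uniformly bounded and uniformly Lipschitz on $\Omega$ by Lemma \ref{gf:lem1}.
By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on every bounded part of $\Omega$.
Since also ${\rm e}^{|{\rm Re}\,x|}|Kg_n(x)|\leq{\rm const.}\,{\rm e}^{-2|{\rm Re}\,x|}$ uniformly in $n$,
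the corresponding subsequence of $(Kg_n)$ converges in $X_e^0$.

The operator ${\rm Id}-K$ is injective. Indeed, if $Kg=g$, then $u=Rg$ is even and $Lu=0$.
Differentiating \eqref{as:KdV} gives $L\zeta_{(0)}'=0$.
The Wronskian $u\zeta_{(0)}''-u'\zeta_{(0)}'$ is thus constant, and it vanishes at infinity.
At $x=0$ it equals $-8\gamma u(0)$. Hence $u(0)=u'(0)=0$, so that $u=0$ and $g=u-\frac14u''=0$.

By the Fredholm alternative, ${\rm Id}-K$ has a bounded inverse on $X_e^0$. We may therefore define
\[
g=-\tfrac14({\rm Id}-K)^{-1}\bigl(g_2+3(\sech^2x)(Rg_1)'\bigr), \qquad
v=Rg-\tfrac14(Rg_1)', \qquad \sigma=v'-g_1.
\]
Then
\[
Lv=4({\rm Id}-K)g-g_1'+3(\sech^2x)(Rg_1)'=-g_1'-g_2,
\]
which is the equation $\sigma'-Wv=g_2$.
Lemma \ref{gf:lem1} bounds $v$ and $v'$, and the two equations then bound $\sigma$ and $\sigma'$.
\end{proof}

\section{Existence of small amplitude solitary waves}
\label{section:ET}
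Let $Y$ be the Banach space of pairs $U=(\xi,\bs{\chi})$ with $\xi\in X_e^1$ and $\bs{\chi}\in X_o^2$, with the norm
$\opnorm{U}=|\xi|_1+|\bs{\chi}|_2$.
Fix $\delta_1\in(0,1]$ such that $\delta_1\lambda_j\leq\frac12$ for $j=2,\ldots,N$.

\begin{proposition}\label{ET:prop}
Let $0<\delta\leq\delta_1$. There is a linear map $\mathcal{S}$ which assigns to $\bs{F}\in X_o^0$ and $f\in X_e^1$
a solution $\mathcal{S}(\bs{F},f)\in Y$ of \eqref{red:le}, and
\[
\opnorm{\mathcal{S}(\bs{F},f)}\leq C(|\bs{F}|_0+|f|_1).
\]
\end{proposition}

\begin{proof}[{\bf Proof}.]
Put $E=|\bs{F}|_0+|f|_1$.
Lemma \ref{gf:lem2} gives a solution of \eqref{red:slow} with $v$ even, $\sigma$ odd, and
$|v|_0+|v'|_0+|\sigma|_0+|\sigma'|_0\leq CE$.
From $\sigma''=(Wv+\gamma^{-1}f)'$ we also get $\delta|\sigma''|_0\leq CE$.
The right-hand side of \eqref{red:fast} is then odd and has norm at most $CE$ in $X^0$.
Applying $R_{\delta\lambda_j}$ to it, we obtain by Lemma \ref{gf:lem1} an odd solution $y_j$ with $|y_j|_2\leq CE$.
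By Lemma \ref{red:lem}, the pair $(\xi,\bs{\chi})$ defined by \eqref{red:sub} solves \eqref{red:le}.
It has the required parities and satisfies $|\bs{\chi}|_2\leq CE$ and
$|\xi|_1\leq|v|_1+C\delta|\bs{\chi}|_2\leq CE$. Every step is linear in $(\bs{F},f)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{intro:theorem}}.]
Let $0<\delta\leq\delta_1$. On the ball $\mathcal{B}=\{U\in Y \,|\, \opnorm{U}\leq\delta\}$ we consider the map
\[
\mathcal{T}(U)=\mathcal{S}\bigl(\bs{F}(U),f(U)\bigr),
\]
with $\bs{F}(U)$ and $f(U)$ given by \eqref{red:rhs}.
By Section \ref{section:as}, $\bs{F}(U)$ is odd and $f(U)$ is even.
The definition of the norms shows that, for every $U\in Y$,
\begin{equation}\label{ET:args}
\max\bigl\{|\xi|_1,\ |\xi'|_0,\ |\bs{\chi}|_1,\ |\bs{\chi}'|_1,\ |\delta^2\bs{\chi}''|_0\bigr\}
 \leq\delta^{-1}\opnorm{U}.
\end{equation}
Hence, for $U\in\mathcal{B}$, the arguments of $\bs{P}$ after the semicolon are bounded in $X^0$ and those of $Q$
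are bounded in $X^1$, uniformly in $\delta$.
By \eqref{gf:algebra}, the polynomials $\bs{P}$ and $Q$ take values in $X^0$ and $X^1$, respectively,
and are bounded and Lipschitz on these bounded sets, again uniformly in $\delta$.
Thus $|\bs{F}(0)|_0+|f(0)|_1\leq C\delta^2$.
For $U,\tilde{U}\in\mathcal{B}$, we apply \eqref{ET:args} to $U-\tilde{U}$ and use
$|\xi^2-\tilde{\xi}^2|_1\leq2\delta|\xi-\tilde{\xi}|_1$ to get
\[
|\bs{F}(U)-\bs{F}(\tilde{U})|_0+|f(U)-f(\tilde{U})|_1
 \leq(C\delta^2\cdot\delta^{-1}+3\delta)\opnorm{U-\tilde{U}}.
\]
Proposition \ref{ET:prop} now yields a constant $C_1$, independent of $\delta$, such that
\[
\opnorm{\mathcal{T}(0)}\leq C_1\delta^2, \qquad
\opnorm{\mathcal{T}(U)-\mathcal{T}(\tilde{U})}\leq C_1\delta\opnorm{U-\tilde{U}}.
\]
Choose $\delta_0\in(0,\delta_1]$ with $2C_1\delta_0\leq1$, and let $\delta\leq\delta_0$.
Then $\opnorm{\mathcal{T}(U)}\leq2C_1\delta^2\leq\delta$ on $\mathcal{B}$, so that $\mathcal{T}$ is a contraction of
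$\mathcal{B}$ into itself. Its fixed point $U=(\xi,\bs{\chi})$ satisfies $\opnorm{U}\leq2C_1\delta^2$,
and $(\zeta,\bs{\psi})=(\zeta_{(0)}+\xi,\bs{\psi}_{(0)}+\bs{\chi})$ solves \eqref{as:IK2}, that is, \eqref{as:IK}.

It remains to return to the original unknowns.
The functions $\eta=\delta^2\zeta$ and $\bs{\phi}=\delta^4\bs{\psi}$ are even and odd, respectively, and satisfy
\begin{equation}\label{ET:est1}
|\eta-\delta^2\zeta_{(0)}|_0\leq C\delta^4, \qquad
|\bs{\phi}-\delta^4\bs{\psi}_{(0)}|_0\leq C\delta^6.
\end{equation}
Moreover, $|\eta|_0\leq C\delta^2$, and $|\bs{\phi}'|_0\leq C\delta^4$ by \eqref{ET:args}.
Decreasing $\delta_0$ if necessary, we have $|H-1|\leq\frac12$ on $\Omega$.
We define $\phi_0$ by \eqref{as:scaling} and $\phi_0(0)=0$.
By Lemma \ref{as:lem2}, $(\eta,\phi_0,\bs{\phi})$ solves \eqref{intro:IK} on $\mathbf{R}$.
The function $\phi_0'$ is even and holomorphic on $\Omega$, and the identity
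\[
\phi_0'+\eta=H^{-1}\eta(\eta-2\gamma\delta^2)-\bs{a}\cdot D\bs{\phi}'
\]
shows that $|\phi_0'+\eta|_0\leq C\delta^4$.
Since $\zeta_{(0)}=(4\gamma\tanh x)'$, it follows from \eqref{ET:est1} that
\begin{equation}\label{ET:est2}
|(\phi_0+4\gamma\delta^2\tanh x)'|_0\leq C\delta^4.
\end{equation}
In view of \eqref{as:soliton}, applying \eqref{gf:Cauchy} to \eqref{ET:est1} and \eqref{ET:est2} gives the estimates
of the theorem for all $k$ at once. In particular, $\eta,\phi_0'\in B_e^\infty$ and
$\phi_1,\ldots,\phi_N\in B_o^\infty$.
\end{proof}

\end{document}
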